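# Large-Sample Learning of Bayesian Networks with Two Parents per Node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding the smallest Bayesian network that represents a given distribution, which is the large-sample limit of learning with a consistent score. Chickering, Heckerman and Meek (2004) proved this problem NP-hard when each node may have $k\ge 3$ parents, and left the case $k=2$ open. We settle this case and show that the answer depends on faithfulness. For strictly positive distributions the two-parent problem is NP-hard and admits no approximation scheme unless P = NP, even with independence, inference and information oracles. The same is true for Gaussian distributions. In contrast, if the distribution is faithful to a DAG with latent and selection variables, then a smallest two-parent network can be found in polynomial time with $O(n^2)$ independence tests. Whether any two-parent network exists can be decided in polynomial time for every strictly positive distribution.

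## 1 INTRODUCTION

A common way to learn a Bayesian network is to search for a directed acyclic graph (DAG) with a high score, usually under a bound $k$ on the number of parents of a node. As the sample grows, a consistent score prefers DAGs that can represent the data-generating distribution, and among these it prefers those with fewer parameters. Large-sample learning is therefore the problem of finding a smallest *independence map* (*IMAP*) of the distribution.

For finite samples, score maximization is NP-hard already for $k=2$ (Chickering, 1996). That proof uses a specially constructed score and does not apply in the large-sample limit. Chickering, Heckerman and Meek (2004) showed that the large-sample problem is NP-hard for every $k\ge3$. Their result holds even if the learner has independence, inference and information oracles and the distribution is faithful to a DAG with hidden variables. They pointed out the gap at $k=2$ and expected this case to be hard as well. To our knowledge, it has remained open.

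In this paper, we close the gap. We treat an ordering of the variables as a sequence of marginalizations, each of which determines one parent set. When the removed variable has at most two neighbors in the current Markov network, only one other adjacency can change. This makes two-parent orderings rigid enough to analyze exactly. Our main contributions are the following:

- We show that a greedy procedure decides whether a strictly positive distribution has a two-parent IMAP, without any faithfulness assumption (Theorem 1).
- We prove that finding a *smallest* two-parent IMAP is NP-hard, even approximately and even with all three oracles (Theorem 2). This answers the question of Chickering, Heckerman and Meek.
- We prove the corresponding result for the number of edges in a Gaussian model (Theorem 3).
- We give a polynomial-time algorithm that finds a smallest two-parent IMAP of any distribution that is faithful to a DAG with latent and selection variables (Theorem 4). For the class of distributions used in the hardness proof for $k\ge 3$, the threshold is thus exactly three parents.

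## 2 PRELIMINARIES AND RELATED WORK

We identify a set $V$ of $n$ variables with the vertices of our graphs, and write $U-v$ for $U\setminus\{v\}$. Throughout, $\mathbb P$ is either a strictly positive distribution on finite state spaces or a nondegenerate Gaussian distribution.

### 2.1 DAGs and Ancestral Graphs

A DAG $D$ is an *IMAP* of $\mathbb P$ if $\mathbb P$ factorizes according to $D$. It is a *two-parent* DAG if $|\mathrm{pa}(v)|\le2$ for all $v$. Given nonnegative weights $w(A)$ on the nonempty subsets of $V$, the *cost* of $D$ is
$$w(D)=\sum_{v}c(v,\mathrm{pa}(v)),\qquad c(v,B)=\sum_{C\subseteq B}w(C\cup\{v\}).$$
We say that $D$ *charges* the sets $C\cup\{v\}$ in this sum. By acyclicity, no set is charged twice. The charged sets form the characteristic imset of Studený et al. (2010).

If $v$ has $r_v$ states and $w(A)=\prod_{a\in A}(r_a-1)$, then $c(v,B)=(r_v-1)\prod_{b\in B}r_b$, so the cost is the number of parameters. If $w$ is the indicator of $|A|=2$, then the cost is the number of edges.

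An *ancestral graph* is a simple graph with directed, bidirected and undirected edges that satisfies three conditions. It has no directed cycle, no directed path joins the two ends of a bidirected edge, and no vertex has both an arrowhead and an undirected edge.

An interior vertex of a path is a *collider* if both of its edges on the path have an arrowhead at it. A path is *$m$-connecting* given $S$ if its noncolliders lie outside $S$ and each collider is in $S$ or has a descendant in $S$. A distribution is *faithful* to the graph if its conditional independences are exactly the $m$-separations.

We use the following result of Richardson and Spirtes (2002, Section 4). The independence model obtained from an ancestral graph, in particular from a DAG, by marginalizing some variables and conditioning on others is again the model of an ancestral graph. Hence distributions faithful to a DAG with latent and selection variables are faithful to ancestral graphs, and so are their marginals.

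### 2.2 Markov Properties and Orderings

Conditional independence in $\mathbb P$ satisfies the graphoid axioms (Pearl, 1988). Besides symmetry, decomposition and weak union, these are:

- *contraction:* $A\perp B\mid S$ and $A\perp C\mid S\cup B$ imply $A\perp B\cup C\mid S$;
- *intersection:* $A\perp B\mid S\cup C$ and $A\perp C\mid S\cup B$ imply $A\perp B\cup C\mid S$.

For $U\subseteq V$, the *Markov network* $M_U$ joins $a,b\in U$ when $a\not\perp b\mid U\setminus\{a,b\}$. Let $N_U(v)$ be the set of neighbors of $v$ in $M_U$. Its size is the *degree* of $v$ in $U$. By intersection and weak union, for every $B\subseteq U-v$,
$$v\perp (U-v)\setminus B\mid B\iff N_U(v)\subseteq B.\tag{1}$$

An ordering $\pi$ of $V$ defines a DAG $D_\pi$ with $\mathrm{pa}(v)=N_U(v)$, where $U$ consists of $v$ and its predecessors. By (1), $D_\pi$ is an IMAP, and it is a subgraph of every IMAP that has $\pi$ as a topological order. It therefore suffices to minimize over the graphs $D_\pi$.

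We often read $\pi$ backwards, as a sequence of *eliminations* from $U=V$. Eliminating $v$ from $U$ costs $c_U(v):=c(v,N_U(v))$. The least cost of a two-parent IMAP of the marginal on $U$ then satisfies $\mathrm{opt}(\emptyset)=0$ and
$$\mathrm{opt}(U)=\min\{c_U(v)+\mathrm{opt}(U-v):\ v\in U,\ |N_U(v)|\le2\}.\tag{2}$$
We call $U$ *feasible* if $\mathrm{opt}(U)<\infty$.

### 2.3 Complexity of Structure Learning

Following Chickering et al. (2004), an *independence oracle* answers tests of the form $a\perp b\mid S$ for arbitrary $S$. *Inference* and *information oracles* return marginal probabilities and conditional mutual informations involving a bounded number of variables.

Bouckaert (1994) proved that finding a smallest IMAP from an independence oracle is hard without a bound on parents. Bhattacharyya et al. (2024) extended the result of Chickering et al. (2004) to the search problem in which a small IMAP is promised to exist. Raskutti and Uhler (2018) proposed minimizing the number of edges of $D_\pi$. In the Gaussian case they related this to sparse Cholesky factorization, which is NP-hard (Yannakakis, 1981). None of these hardness results covers two parents.

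On the positive side, bounded in-degree is tractable when $\mathbb P$ is faithful to a DAG on the observed variables (Spirtes et al., 2000). Mokhtarian et al. (2021) give an elimination algorithm for that setting. With latent variables, greedy search finds an inclusion-optimal DAG (Chickering and Meek, 2002), and sparse ancestral graphs can be learned in polynomial time (Claassen et al., 2013). Neither method minimizes the size of a DAG.

## 3 SMALLEST TWO-PARENT NETWORKS

We first show that the existence of a two-parent IMAP is easy to decide. We then show that choosing a smallest one is hard.

### 3.1 Existence

Eliminating a variable of degree at most two cannot destroy feasibility. The following proposition is proved in Appendix A.

**Proposition 1.** *Let $v\in U$.*

*(a) The graph $M_{U-v}$ is obtained from $M_U$ by deleting $v$ and possibly changing adjacencies between vertices of $N_U(v)$.*

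*(b) If $|N_U(v)|\le2$, then no vertex has larger degree in $U-v$ than in $U$.*

*(c) If $|N_U(v)|\le2$ and $U$ is feasible, then $U-v$ is feasible.*

**Theorem 1.** *With at most $\binom n2+n$ independence tests and polynomial time, one can find a two-parent IMAP of $\mathbb P$ or determine that none exists.*

*Proof.* Compute $M_V$, and eliminate vertices of degree at most two for as long as possible. By Proposition 1(a), each update of the Markov network needs at most one test. By Proposition 1(c), the process exhausts $V$ exactly when $V$ is feasible. ∎

When $\mathbb P$ is faithful to an undirected graph, this is the classical reduction test for treewidth two (Wald and Colbourn, 1983). In general an elimination can also delete an edge, and different eliminations have different costs.

**Example 1.** Let $\mathbb P$ be faithful to $a\to b\leftarrow c$. Then $M_V$ is a triangle. Eliminating $b$ first deletes the edge $ac$ and gives an IMAP with two edges. Eliminating $a$ first gives three edges.

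### 3.2 Hardness of Minimization

Like Chickering et al. (2004), we use gadgets whose cheaper orientation creates a directed path, so that acyclicity forces some gadgets to be expensive. We need new gadgets in which both orientations use only two parents per node.

Minimum vertex cover is NP-hard to approximate within some constant greater than one on graphs $H$ of maximum degree three (Alimonti and Kann, 2000). We may assume that $H$ has no isolated vertices. Form a digraph $\Gamma$ by replacing each edge $\{i,j\}$, $i<j$, with a directed triangle $i\to j\to e\to i$, where $e$ is a new node. Then $\Gamma$ has no 2-cycles, and its in-degrees and out-degrees lie in $\{1,2,3\}$.

Every vertex cover of $H$ is a feedback vertex set of $\Gamma$. Conversely, a feedback vertex set meets every triangle, so replacing each new node by an end of its edge gives a vertex cover that is no larger. The two optima therefore have a common value $\tau$. Since $\tau\ge|E(H)|/3$, the digraph $\Gamma$ has at most $9\tau$ nodes.

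Both of our constructions have a block of variables for each node $i$ of $\Gamma$, with a distinguished variable $u_i$. Within block $i$, we write $u=u_i$, we let $d$ be the in-degree of $i$, and we write $u^1,\dots,u^d$ for the distinguished variables of the in-neighbors of $i$. For an ordering $\pi$, define
$$F_\pi=\{i:\ u_i\text{ precedes }u_j\text{ for some arc }j\to i\text{ of }\Gamma\}.$$
All arcs of $\Gamma-F_\pi$ point forward in $\pi$, so $F_\pi$ is a feedback vertex set.

**The discrete construction.** We use two distributions on bits.

- An *edge gadget* is a pair of fair bits that agree with probability $3/4$.
- A *collider gadget* $\alpha\to\gamma\leftarrow\alpha'$ has independent fair *tails* $\alpha,\alpha'$ and a *center* $\gamma$ with $\Pr(\gamma=1\mid\alpha,\alpha')=(1+\alpha+\alpha')/4$.

In a collider gadget, the marginal independence of the tails is the only conditional independence.

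Block $i$ has the variables $x_0,\dots,x_d,t,z,u$ and the gadgets
$$x_{\ell-1}\to x_\ell\leftarrow u^\ell\quad(1\le\ell\le d),\qquad x_d - t,\qquad t\to u\leftarrow z.$$
All gadgets are mutually independent. Each variable is a tuple with one bit for each gadget in which it occurs. We pad $x_0,\dots,x_{d-1}$ and $u$ to four bits with independent fair bits. These variables then have 16 states, while $x_d$ and $t$ have 4 states and $z$ has 2. Call the resulting strictly positive distribution $\mathbb P_\Gamma$.

**Example 2.** The last two gadgets of a block can be represented by
$$x_d\to t\to u\leftarrow z\qquad\text{or by}\qquad x_d\to t\leftarrow u,\quad t\to z\leftarrow u.$$
Both are two-parent graphs. The second has no directed path from $x_d$ to $u$, but it also charges $\{t,z\}$ and $\{x_d,t,u\}$. This costs $3+135=138$ additional parameters.

The next proposition, proved in Appendix B, shows that there is no cheaper way to break a cycle.

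**Proposition 2.** *There is a number $\beta=O(|\Gamma|)$, computable in polynomial time, with the following properties.*

*(a) For every feedback vertex set $F$ of $\Gamma$, one can construct a two-parent IMAP of $\mathbb P_\Gamma$ with $\beta+138|F|$ parameters.*

*(b) For every ordering $\pi$, the DAG $D_\pi$ has at least $\beta+138|F_\pi|$ parameters.*

**Theorem 2 (Hardness).** *Let $k\ge2$ be an integer or $\infty$. It is NP-hard to decide whether a distribution has an IMAP with at most $k$ parents per node and at most a given number of parameters. For some absolute $\delta>0$, it is also NP-hard to find such an IMAP whose number of parameters is within a factor $1+\delta$ of the minimum.*

*Both statements hold for strictly positive distributions with at most 16 states per variable that are given explicitly as two-parent Bayesian networks without hidden variables. They continue to hold with access to independence, inference and information oracles.*

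*Proof.* By Proposition 2, the minimum for $\mathbb P_\Gamma$ is $\beta+138\tau$ for every $k\ge2$. Since $\beta=O(\tau)$, an IMAP within a factor $1+\delta$ of this value has a topological order $\pi$ with $|F_\pi|\le(1+O(\delta))\tau$. This gives a vertex cover of $H$ that is no larger.

Taking $F$ to be all of $\Gamma$ in Proposition 2(a) expresses $\mathbb P_\Gamma$ as a two-parent network with rational tables of bounded size. Marginal probabilities are products over gadgets, and conditional mutual informations are sums over gadgets. In particular, an independence holds exactly when it holds in each gadget. Thus all three oracles can be simulated in polynomial time. ∎

The same argument shows that $\mathbb P_\Gamma$ satisfies the composition property used by Chickering and Meek (2002), since each gadget does. Composition therefore does not make the problem tractable.

**The Gaussian construction.** Now block $i$ has the real variables $x_0,\dots,x_d,q_1,q_2,q,z,u$. We write $y=x_d$ and set
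$$\begin{aligned}
&x_0=e,\qquad x_\ell=x_{\ell-1}+\varepsilon u^\ell+e\quad(1\le\ell\le d),\\
&q_1=e,\qquad q_2=e,\qquad q=q_1+q_2+e,\\
&z=y+q+e,\qquad u=z-y+e,
\end{aligned}\tag{3}$$
where each $e$ denotes a separate independent standard normal variable. The variable $y$ cancels from $u$. We can therefore solve first for $q_1,q_2,q,z-y,u$ in all blocks, and then for the $x_\ell$ and $z$. The density is the product of the standard normal densities of the residuals in (3).

The following proposition is proved in Appendix C. Here $\beta'=\sum_i(2d_i+6)$, where $d_i$ is the in-degree of node $i$.

**Proposition 3.** *One can compute a rational $\varepsilon>0$ in polynomial time such that the distribution (3) has the following properties.*

*(a) Every feedback vertex set $F$ of $\Gamma$ gives a two-parent IMAP with $\beta'+|F|$ edges.*

*(b) If $D_\pi$ is a two-parent DAG, then it has at least $\beta'+|F_\pi|$ edges.*

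**Theorem 3.** *Given a rational covariance matrix that has a two-parent IMAP, it is NP-hard to find a two-parent IMAP with the fewest edges, or with at most $1+\delta$ times that number, for some absolute $\delta>0$.*

*Proof.* By Proposition 3 the minimum is $\beta'+\tau$, and $\beta'=O(\tau)$. The conclusion follows as in Theorem 2. ∎

## 4 SAFE ELIMINATION

The discrete instances above are not faithful to any ancestral graph. In them, $t$ depends on both $x_d$ and $u$ given every set, yet $x_d\perp u$ and $x_d\perp u\mid t$ both hold. We now show that faithfulness makes the problem tractable. Throughout this section, the weights $w\ge0$ are arbitrary.

### 4.1 Safe Variables

**Definition 1.** A variable $v\in U$ is *safe* in $U$ if $|N_U(v)|\le1$, or if $N_U(v)=\{a,b\}$ and the following hold:

1. $v\not\perp a$ and $v\not\perp b$;
2. $a\not\perp b\mid\{v\}\cup Q$ for every $Q\subseteq U\setminus\{v,a,b\}$ with $|Q|\le1$.

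A safe variable can always be eliminated first. This does not require faithfulness, and is proved in Appendix D.

**Proposition 4.** *If $v$ is safe in $U$, then $\mathrm{opt}(U)=c_U(v)+\mathrm{opt}(U-v)$.*

Safe eliminations alone do not solve the problem.

**Example 3.** Let $\mathbb P$ be faithful to the undirected cycle $a-b-c-d-a$, with $r_a=r_c=2$ and $r_b=r_d=3$. No variable is safe, because each pair of opposite vertices is independent given the other pair. Adding the chord $ac$ costs 5 parameters, whereas adding $bd$ costs 12.

Under faithfulness, undirected graphs are the only obstruction, and they can be handled by dynamic programming. The next two propositions are proved in Appendices E and F. The second adapts the method of Arnborg et al. (1987).

**Proposition 5.** *Suppose that $\mathbb P$ is faithful to an ancestral graph, $U$ is feasible, and no variable is safe in $U$. Then the marginal on $U$ is faithful to the undirected graph $M_U$.*

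**Proposition 6.** *Suppose that $U$ is feasible and the marginal on $U$ is faithful to an undirected graph $G$. Then a minimum-cost two-parent IMAP of this marginal can be computed from $G$ with $O(n^4)$ operations.*

### 4.2 The Algorithm

**Algorithm 1** (Safe Elimination)

**Input:** An independence oracle for $\mathbb P$, and weights $w$.
**Output:** A two-parent IMAP of $\mathbb P$, or "none".

1. Run the procedure of Theorem 1. If $V$ is not feasible, return "none".
2. Set $U=V$. While some $v$ is safe in $U$, set $\mathrm{pa}(v)=N_U(v)$, replace $U$ by $U-v$, and update $M_U$.
3. Assign parents to the remaining variables by applying Proposition 6 to $M_U$. Return the resulting DAG.

**Theorem 4 (Tractability).** *Let $\mathbb P$ be faithful to an ancestral graph, for example to a DAG with latent and selection variables. Algorithm 1 returns a two-parent IMAP of minimum cost whenever a two-parent IMAP exists, and returns "none" otherwise. It uses $O(n^2)$ independence tests and $O(n^4)$ other operations.*

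*Proof.* Step 1 is correct by Theorem 1. Step 2 preserves feasibility and optimality by Proposition 4. Step 3 is optimal by Propositions 5 and 6.

Maintaining the Markov networks takes $O(n^2)$ tests. Each elimination in Step 2 changes at most two neighborhoods, so at most $3n$ distinct pairs $(v,N_U(v))$ occur. The safety of each pair depends on $O(n)$ tests, whose answers we store. Step 3 uses no tests. ∎

The number of tests is optimal up to a constant. To distinguish mutually independent variables from a model with the single edge $ab$, an algorithm must test the pair $a,b$.

## 5 DISCUSSION

We have determined the complexity of large-sample learning with two parents per node. Together with the result of Chickering et al. (2004), the complexity of minimizing the number of parameters with an independence oracle is as follows.

| Strictly positive distributions | $k=2$ | $k\ge3$ |
|---|---|---|
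| Faithful to a DAG with hidden variables | polynomial (Theorem 4) | NP-hard (Chickering et al., 2004) |
| Arbitrary | NP-hard (Theorem 2) | NP-hard (Chickering et al., 2004) |

The expectation of Chickering et al. is thus correct for general distributions. However, unless P = NP, their theorem does not extend to $k=2$ while keeping its faithfulness hypothesis.

Our algorithms concern exact representation, as does the original problem. They do not find a best approximation when no two-parent IMAP exists. They also use tests with large conditioning sets, so they do not by themselves give polynomial sample bounds. We leave open whether Theorem 2 holds for binary variables.

## APPENDIX

### A Proof of Proposition 1

(a) Let $a,b\in U-v$ be distinct with $a\notin N_U(v)$, and put $R=U\setminus\{a,b,v\}$. Then $a\perp v\mid R\cup\{b\}$.

If $a\perp b\mid R\cup\{v\}$, then intersection gives $a\perp\{b,v\}\mid R$, and hence $a\perp b\mid R$. Conversely, if $a\perp b\mid R$, then contraction gives $a\perp\{b,v\}\mid R$, and hence $a\perp b\mid R\cup\{v\}$. So $a$ and $b$ are adjacent in $M_U$ exactly when they are adjacent in $M_{U-v}$.

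(b) By (a), vertices outside $N_U(v)$ keep their neighborhoods. A vertex in $N_U(v)$ loses the neighbor $v$ and gains at most one other neighbor.

(c) Let $v_1,v_2,\dots$ be an elimination sequence for $U$ in which every degree is at most two. Put $U_i=U\setminus\{v_1,\dots,v_i\}$, and let $v=v_m$. By repeated use of (b), $v$ has degree at most two in each of $U_0,\dots,U_{m-1}$. Applying (b) to $v$ in $U_{i-1}$ gives
$$|N_{U_{i-1}-v}(v_i)|\le|N_{U_{i-1}}(v_i)|\le2\qquad(i<m).$$
Since $U_{m-1}-v=U_m$, the same sequence with $v$ omitted shows that $U-v$ is feasible. ∎

### B Proof of Proposition 2

Since the gadgets are independent, the edges of $D_\pi$ can be read off gadget by gadget:

- The two members of an edge gadget are adjacent.
- The center of a collider is adjacent to both tails.
- The two tails of a collider are adjacent exactly when the center is not the last of the three in $\pi$.

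There are no other edges. In particular, the last member of a collider always has the other two as parents.

Let $\mathcal B$ consist of all singletons, all edge gadgets, all center–tail pairs and all collider triples. Every $D_\pi$ charges every set in $\mathcal B$. Put $\beta=\sum_{A\in\mathcal B}w(A)$, where $w(A)=\prod_{a\in A}(r_a-1)$. Each block contributes a bounded amount to $\beta$.

(a) Order the variables in three stages:

1. the variables $u_i$ with $i\in F$;
2. the blocks of $\Gamma-F$ in topological order, each as $x_0,\dots,x_d,t,z,u$;
3. the blocks of $F$, each as $x_0,\dots,x_d,t,z$.

In every block, $x_0$ has no parents, and $x_\ell$ has parents $x_{\ell-1}$ and $u^\ell$. The remaining edges form the first graph of Example 2 if $i\notin F$, and the second if $i\in F$. Thus $D_\pi$ is a two-parent DAG. Outside $\mathcal B$, it charges exactly $\{t,z\}$ and $\{x_d,t,u\}$ in each block of $F$. Its cost is $\beta+138|F|$.

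(b) Fix $i\in F_\pi$. We exhibit charged sets outside $\mathcal B$ of total weight at least 138.

*Case 1: some $x_\ell$ is not last in $\{x_{\ell-1},x_\ell,u^\ell\}$.* Then $\{x_{\ell-1},u^\ell\}$ is charged, and its weight is $15\cdot15=225$.

In the remaining cases, $x_{d-1}$ and all of $u^1,\dots,u^d$ precede $x_d$.

*Case 2: $t$ precedes $x_d$.* Then $t$, $x_{d-1}$ and $u^d$ are parents of $x_d$. The sets $\{x_d,t,x_{d-1}\}$ and $\{x_d,t,u^d\}$ are charged, and each has weight $3\cdot3\cdot15=135$.

*Case 3: $x_d$ precedes $t$.* Since $i\in F_\pi$, the variable $u$ precedes some $u^\ell$, and hence precedes $t$. So $x_d$ and $u$ are both parents of $t$, and $\{x_d,t,u\}$ is charged. Moreover, $u$ is not last in its own collider, so $\{t,z\}$ is charged. The total weight is $135+3$.

Every exhibited set contains a non-distinguished variable of block $i$, and contains no non-distinguished variable of another block. The sets exhibited for different nodes are therefore distinct, and the bound follows. ∎

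### C Proof of Proposition 3

Let $\Sigma(\varepsilon)$ be the covariance matrix, let $K(\varepsilon)$ be its inverse, and let $K^U(\varepsilon)$ be the precision matrix of the marginal on $U$. Two variables $a,b\in U$ are adjacent in $M_U$ exactly when $K^U_{ab}(\varepsilon)\ne0$. Up to sign, this entry is a minor of $\Sigma(\varepsilon)$ divided by a positive principal minor.

Each variable is a sum of boundedly many noise terms with coefficients $1$ or $\varepsilon$. Hence each minor is an integer polynomial in $\varepsilon$ whose coefficients have absolute value at most $n!\,\kappa^n$, for an absolute integer constant $\kappa$. Fix $\varepsilon=1/L$ with $L=n!\,\kappa^n+1$. By the rational root theorem, no minor that is a nonzero polynomial vanishes at $1/L$. To prove an adjacency, it therefore suffices to show that $K^U_{ab}$ or its derivative is nonzero at $0$.

**Lemma 1.** *In each block, the following pairs are adjacent in $M_U$ whenever both of their members lie in $U$:*

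*(i) $x_{\ell-1}x_\ell$ and $x_\ell u^\ell$ for $1\le\ell\le d$, and $q_1q$, $q_2q$, $qz$, $zy$, $zu$;*

*(ii) $q_1q_2$, provided that $q\in U$;*

*(iii) $x_{\ell-1}u^\ell$, provided that $x_\ell\in U$;*

*(iv) $yq$ and $yu$, provided that $R:=\{q,z,y,u\}\subseteq U$.*

*Proof.* We first treat pairs within a block, at $\varepsilon=0$, where the blocks are independent. The graph of $K(0)$ on a block consists of the path $x_0\cdots x_d$, the triangle $q_1q_2q$, and the edges $qz,qy,zy,zu,yu$.

Taking a Schur complement changes an entry $ab$ only if a path with nonempty interior outside $U$ joins $a$ to $b$. This proves the claims for $x_{\ell-1}x_\ell$, and also (ii) and (iv). The entry for $q_1q$ is $-1$ if $q_2\in U$ and $-1/2$ otherwise. The pair $q_2q$ is symmetric.

For the pairs involving $z$, put $s=z-y$. At $\varepsilon=0$, the vectors $X=(x_0,\dots,x_d)$ and $W=(q_1,q_2,q,s,u)$ are independent. Let $S$ be a set of variables that excludes the pair in question, and in particular excludes $z$. Then
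$$\mathrm{Cov}(z,y\mid S)=\mathrm{Var}(y\mid S\cap X)>0,$$
and for $a\in\{q,u\}$,
$$\mathrm{Cov}(z,a\mid S)=\mathrm{Cov}(s,a\mid S\cap W).$$
The last covariance is nonzero, because $qs$ and $su$ are bridges in the graph of the precision matrix of $W$.

It remains to treat the pairs $u^\ell b$ with $b\in\{x_{\ell-1},x_\ell\}$. For $a\in U$, let $h_a(v)$ be the coefficient of $a$ in the regression of $v$ on $U$ at $\varepsilon=0$. The vector $h_a$ is supported on the block of $a$. Differentiating the Schur complement gives
$$(K^U_{ab})'(0)=h_a^{\top}K'(0)\,h_b .$$
Since $\Gamma$ has no 2-cycles, the only residual that links the two blocks in question is $x_\ell-x_{\ell-1}-\varepsilon u^\ell$. Therefore
$$(K^U_{u^\ell b})'(0)=h_b(x_{\ell-1})-h_b(x_\ell).$$

If $b=x_{\ell-1}$ and $x_\ell\in U$, this equals $1$, which proves (iii). If $b=x_\ell$, it equals $-1$ when $x_{\ell-1}\in U$. Otherwise it equals $\sigma^2/(\sigma^2+1)-1\neq0$, where $\sigma^2$ is the variance of $x_{\ell-1}$ given $U\cap\{x_0,\dots,x_{\ell-2}\}$. ∎

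*Proof of Proposition 3.* (a) In every block, give $x_\ell$ the parents $x_{\ell-1}$ and $u^\ell$. This uses $2d$ edges. If $i\notin F$, use the six further edges prescribed by (3).

If $i\in F$, observe that the remaining factors of the block form the density of $(q_1,q_2,q,s,u)$, evaluated at $s=z-y$. Since $(q_1,q_2),q,s,u$ is a Markov chain, this density also factorizes as
$$p(u)\,p(s\mid u)\,p(q\mid s)\,p(q_1\mid q)\,p(q_2\mid q_1,q).$$
We may therefore make $u$ a source and use the seven edges given by
$$\mathrm{pa}(z)=\{u,y\},\quad \mathrm{pa}(q)=\{z,y\},\quad \mathrm{pa}(q_1)=\{q\},\quad \mathrm{pa}(q_2)=\{q_1,q\}.$$
The resulting graph is acyclic. To see this, list the $u_i$ with $i\in F$, then the blocks of $\Gamma-F$ in topological order, and then the remaining variables of the blocks of $F$. It is thus a two-parent IMAP with $\beta'+|F|$ edges.

(b) Read $\pi$ as an elimination sequence. A pair is an edge of $D_\pi$ exactly when it is adjacent in the current Markov network at the time its first member is eliminated. Each block therefore contributes the $2d+5$ edges of Lemma 1(i).

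While all of $R$ is present, $z$ and $y$ both have degree at least three. Hence the first member of $R$ to be eliminated is $u$ or $q$.

- If it is $u$, then $yu$ is a further edge.
- If it is $q$, then $yq$ is a further edge. In this case $q$ has the neighbors $z$ and $y$ and no others, so $q_1$ and $q_2$ were eliminated earlier. By Lemma 1(ii), $q_1q_2$ is also an edge.

Finally, if $x_\ell$ is not the first of $\{x_{\ell-1},x_\ell,u^\ell\}$ to be eliminated, then Lemma 1(iii) gives the further edge $x_{\ell-1}u^\ell$.

Each block thus contributes at least $2d+6$ edges. If it contributes exactly that many, then $u$ is eliminated before $y$, and $y$ is eliminated before all of $u^1,\dots,u^d$. This means that $i\notin F_\pi$. The edges counted for different blocks are distinct, as in Appendix B, and the bound follows. ∎

### D Proof of Proposition 4

The inequality $\mathrm{opt}(U)\le c_U(v)+\mathrm{opt}(U-v)$ follows from (2). For the reverse inequality, we may assume that $U$ is feasible, and we use induction on $|U|$.

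Let $x$ attain the minimum in (2). There is nothing to prove if $x=v$. Otherwise, we will show that $v$ is safe in $U-x$ and that
$$c_U(v)+c_{U-v}(x)\le c_U(x)+c_{U-x}(v).\tag{4}$$
This suffices. Indeed, $x$ has degree at most two in $U-v$ by Proposition 1(b), so (2), (4) and the induction hypothesis give
$$\begin{aligned}
c_U(v)+\mathrm{opt}(U-v)&\le c_U(v)+c_{U-v}(x)+\mathrm{opt}(U-v-x)\\
&\le c_U(x)+c_{U-x}(v)+\mathrm{opt}(U-v-x)\\
&=c_U(x)+\mathrm{opt}(U-x)=\mathrm{opt}(U).
\end{aligned}$$

*Case 1: $x\notin N_U(v)$.* By Proposition 1(a), eliminating either variable leaves the neighborhood of the other unchanged. So $v$ remains safe, and (4) holds with equality.

In the remaining cases, $N_U(x)=\{v\}\cup Q$ with $|Q|\le1$.

*Case 2: $N_U(v)=\{x\}$.* By Proposition 1(a), $N_{U-x}(v)\subseteq Q$, so $v$ is safe in $U-x$. Also $N_{U-v}(x)=Q$. The left side of (4) charges $\{v\}$, $\{v,x\}$, $\{x\}$ and, if $Q\ne\emptyset$, the set $\{x\}\cup Q$. The right side charges all of these sets as well.

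*Case 3: $N_U(v)=\{x,b\}$.* If $b\notin Q$, then (1) gives $x\perp b\mid\{v\}\cup Q$, contradicting the safety of $v$. Hence $N_U(x)=\{v,b\}$.

By Proposition 1(a), both $N_{U-x}(v)$ and $N_{U-v}(x)$ are contained in $\{b\}$. In particular, $v$ is safe in $U-x$. If $N_{U-x}(v)$ were empty, then (1) would give $v\perp b$, again contradicting safety. Thus the right side of (4) charges every subset of $\{v,x,b\}$ that meets $\{v,x\}$. The left side charges only such subsets. ∎

### E Proof of Proposition 5

The marginal on $U$ is faithful to some ancestral graph $G$ on $U$. A path from $a$ to $b$ is $m$-connecting given $U\setminus\{a,b\}$ exactly when all of its interior vertices are colliders. We call such a path a *collider path*. Thus $a$ and $b$ are adjacent in $M_U$ exactly when a collider path joins them.

Let $v$ be any vertex of $G$ that has an arrowhead and no children. Since $G$ is ancestral, every edge at $v$ has an arrowhead at $v$. Let $\Delta$ be the set consisting of $v$ and all vertices joined to it by bidirected paths, and put $A=\Delta\cup\mathrm{pa}_G(\Delta)$.

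Any two vertices of $A$ are joined by a collider path with interior in $\Delta$. To obtain it, replace each endpoint outside $\Delta$ by one of its children in $\Delta$, and join the resulting vertices by a bidirected path. Conversely, every collider path starting at $v$ has its interior in $\Delta$ and ends in $A$. Hence $N_U(v)=A-v$.

These collider paths also show that $A$ is a clique in $M_{U'}$ whenever $A\subseteq U'\subseteq U$. In any elimination sequence, the first member of $A$ to be eliminated therefore has degree at least $|A|-1$. Since $U$ is feasible, $|A|\le3$. Since $v$ is not safe, $A=\{v,a,b\}$ has exactly three elements.

Suppose that both $a$ and $b$ are adjacent to $v$ in $G$. Then $v\not\perp a$ and $v\not\perp b$. Moreover, $v$ is a collider on the path $a,v,b$, so this path is $m$-connecting given every set that contains $v$ and excludes $a,b$. This would make $v$ safe.

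We may therefore assume that $a$ is not adjacent to $v$ in $G$. The collider path from $v$ to $a$ must then be $v\leftrightarrow b\leftarrow a$ or $v\leftrightarrow b\leftrightarrow a$. In particular, $v$ has no parents.

If $G$ had a directed edge, then following directed edges would lead to a childless vertex with a parent, which we have just excluded. So $G$ has no directed edges.

If $G$ had a bidirected edge, then taking $v$ to be one of its ends would give $v\leftrightarrow b\leftrightarrow a$ as above. But $b$ is childless, has the same set $A$, and is adjacent in $G$ to both other members of $A$. So $b$ would be safe, a contradiction.

Hence $G$ is undirected, and $G=M_U$. ∎

### F Proof of Proposition 6

For $C\subseteq U$, let $\partial C$ be the set of vertices outside $C$ that have a neighbor in $C$. Suppose that a set $Z$ has been eliminated from $U$, and let $v\notin Z$. By faithfulness, $a\in N_{U\setminus Z}(v)$ exactly when a path from $v$ to $a$ in $G$ has its interior in $Z$. Thus
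$$N_{U\setminus Z}(v)=\partial C,$$
where $C$ is the component of $v$ in $G[Z\cup\{v\}]$. In particular, eliminations in different components of the eliminated set do not affect one another.

For a connected set $C$, let $f(C)$ be the least cost of eliminating exactly the vertices of $C$ from $U$, with every degree at most two. The last vertex eliminated has neighborhood $\partial C$. Hence $f(C)=\infty$ if $|\partial C|>2$, and otherwise
$$f(C)=\min_{v\in C}\Big(c(v,\partial C)+\sum_{C'}f(C')\Big),$$
where $C'$ ranges over the components of $G[C-v]$. The value $\mathrm{opt}(U)$ is the sum of $f$ over the components of $G$.

A pair $(C,v)$ with $v\in C$ and $|\partial C|\le2$ is determined by $(\partial C,v)$, because $C$ is the component of $v$ in $G-\partial C$. There are $O(n^3)$ such pairs.

The ends of an edge of $G$ are dependent given every set, so they are adjacent in every IMAP. By feasibility, $G$ therefore has at most $2n$ edges, and each pair $(C,v)$ can be processed with $O(n)$ operations. Evaluating the recursion in order of increasing $|C|$ and recording the minimizers gives an optimal IMAP with $O(n^4)$ operations. ∎
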